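\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\qAG}{\mathit{qAG}}
\newcommand{\qAGH}{\mathit{qAGH}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\CFK}{\widehat{\mathit{CFK}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\begin{document}

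\title{The quantum $\gl_0$ homology at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliakova, Putyra, Robert and Wagner attached to a closed braid a complex over $\Z[q,q^{-1}]$ that gives $\gl_0$ homology at $q=1$ and knot Floer homology at generic $q$. They conjectured that in characteristic zero each of its specializations is a knot invariant. We settle this conjecture: a specialization is an invariant exactly when $q^2=1$ or $q$ is not a root of unity. For a braid on $n$ strands the complex computes knot Floer homology over every ring in which $1-q^{2j}$ is invertible for $0<j<n$. At each root of unity other than $\pm1$, a single Markov stabilization changes the homology of a torus knot. The main tools are a cellular model of the cube of resolutions and Tate resolutions of Soergel bimodules. As applications, we show that in positive characteristic the Bockstein spectral sequence from $\gl_0$ homology to knot Floer homology is not a knot invariant, and that the integral $\gl_0$ homology of a link depends on the marked component.
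\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Alexander polynomial has been categorified by two very different methods. Ozsv\'ath--Szab\'o \cite{OS04} and Rasmussen \cite{Ras03} count holomorphic disks and obtain knot Floer homology $\HFK$. Robert and Wagner \cite{RW} use foams and obtain the $\gl_0$ homology, which receives a spectral sequence from the reduced triply graded homology of Khovanov and Rozansky.

The two methods meet in the cube of resolutions of \cite{OS09}, studied algebraically by Gilmore \cite{Gil15,Gil16}. It assigns to each resolution of a closed braid an algebra whose relations are twisted by a parameter. The twist is what makes the cube compute $\HFK$. Manolescu \cite{Man14} proposed that without the twist the cube should be related to triply graded homology.

Beliakova, Putyra, Robert and Wagner \cite{BPRW} lifted this cube to a complex $C^{AG}(\beta)$ over $\Z[q,q^{-1}]$. After removing the torsion from its vertices they obtained a second complex $\qAG(\beta)$, with homology $\qAGH(\beta)$. It gives the $\gl_0$ homology at $q=1$ and $\HFK$ over Laurent series in $q$. Comparing the two, they proved the rank inequality predicted by Dunfield, Gukov and Rasmussen \cite{DGR}. For the other values of $q$ they proposed the following.

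\begin{conj}[{\cite[Conjecture 1]{BPRW}}]
Over a field of characteristic zero, $\qAGH$ is a knot invariant for each value of $q$.
\end{conj}

The obstacle they single out is conjugation of the braid, which moves the basepoint. In this paper we determine the values of $q$ for which the conjecture holds.

\subsection{Main results}

The complexes depend on $q$ only through $t=q^2$. Our first result identifies them away from an explicit finite set of parameters.

\begin{introthm}\label{thm:A}
Let $\beta$ be a braid on $n$ strands whose closure is a knot $K$. Let $\kk$ be a commutative ring with a unit $q$ such that $1-t^j$ is invertible for $0<j<n$. Then $\qAG(\beta;\kk)=C^{AG}(\beta;\kk)$, and this bigraded complex is homotopy equivalent to $\CFK(K)\otimes\kk$.
\end{introthm}

In particular, the homotopy type of $C^{AG}$ is a knot invariant when all $1-t^j$ are invertible. This answers a question in \cite[Section 5.1]{BPRW}. The knot Floer complex itself is untwisted by rescaling its generators \cite[Lemma 2.2]{OS09}, but the cube has no such symmetry. We replace the cube by a quasi-isomorphic cellular complex that does have one.

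At roots of unity the answer is negative.

\begin{introthm}\label{thm:B}
Let $\kk$ be a field of characteristic zero and $q\in\kk^\times$. Then $\qAGH(-;\kk)$ is a knot invariant if and only if $q^2=1$ or $q$ is not a root of unity.

More precisely, suppose that $q^2$ has finite order $\ell\geq2$. Let $n\geq3$ be a multiple of $\ell$ and let $m>2n$ be coprime to $n$. Then the torus braid $\beta=(\sigma_1\cdots\sigma_{n-1})^{-m}$ and its stabilization $\beta\sigma_n^{-1}$ have different homology. So do $\beta\sigma_n^{-1}$ and one of its conjugates.
\end{introthm}

The counterexamples come from a computation in a stable range. We write $\qAGH_i$ for the group in cohomological degree $-i$, and $\Delta$ for the positive half twist. For a braid $\beta$ on $n$ strands put
\[
 \beta^{(j)}=\beta\,\sigma_n^{-1}\cdots\sigma_{n+j-2}^{-1},\qquad \beta^{(1)}=\beta .
\]
These braids all close to the same link.

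\begin{introthm}\label{thm:C}
Let $n\geq3$, and let $\beta=\Delta^{-r}\gamma$ close to a knot, where $\gamma$ is a product of negative generators. Let $\kk$ be a commutative ring with a unit $q$, containing $\Q$ if $n>3$. Put
\[
 c_k=t^k-1\quad(2\leq k\leq n-2),\qquad
 c_{n-1}=(t^{n-1}-1)\binom{n+j-2}{n-1}_{\!t},
\]
where the last factor is a Gaussian binomial coefficient. For $i\leq r-2$, the module $\qAGH_i(\beta^{(j)};\kk)$ is the $i$th homology of
\[
 {\bigwedge}_\kk(\theta_1,\dots,\theta_{n-1})\otimes\Gamma_\kk(\eta_2,\dots,\eta_n),
 \qquad d\eta_k=c_k\theta_k\ \ (k<n),\qquad d\eta_n=0 .
\]
Here the $\theta_k$ are cycles of degree $1$ and the $\eta_k$ are divided power generators of degree $2$. In particular, if $r\geq3$, then
\begin{equation}\label{eq:H1}
 \qAGH_1(\beta^{(j)};\kk)\cong\kk\oplus\bigoplus_{k=2}^{n-1}\kk/(c_k).
\end{equation}
\end{introthm}

Taking $j=1$ shows that for $n\geq 3$ no root of unity of order less than $n$ can be allowed for $t$ in Theorem~\ref{thm:A}. The case $j=1$ also has the same shape as Quillen's computation of the cohomology of finite general linear groups \cite{Qui72}, although we do not use this analogy.

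\subsection{Applications}

The main construction of \cite{BPRW} is the $(q\mapsto1)$ Bockstein spectral sequence of $\qAG(\beta)$. Over any field its first and last pages are knot invariants. The pages in between need not be.

\begin{introcor}\label{cor:D}
Fix a field of characteristic $p>0$. For every $N$ there is a braid closing to the torus knot $T(3,-7)$ whose Bockstein spectral sequence has a nonzero differential of length at least $N$. Hence this spectral sequence is not a knot invariant.
\end{introcor}

For links, \cite[Section 3.4]{BPRW} leaves open whether the $\gl_0$ homology depends on the component that carries the basepoint. With integer coefficients it does, and it is not even an invariant of links with a marked component.

\begin{introcor}\label{cor:E}
Let $\beta=\Delta^{-2}\sigma_2^{-1}$ on three strands. The integral $\gl_0$ homology of $\beta^{(j)}$ in degree $0$ is $\Z\oplus\Z/(j+1)$. For the conjugate braid $\Delta^{-2}\sigma_1^{-1}$, whose basepoint lies on the other component, it is $\Z$.
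\end{introcor}

These results concern the dependence on the parameter and on the braid. They do not strengthen the rank inequality of \cite{BPRW}, and they yield no new knot invariant. We also leave open whether the $\gl_0$ homology of a link depends on the marked component in characteristic zero.

\subsection{Outline}

Section~\ref{sec:prelim} recalls the complexes and the results we quote. Section~\ref{sec:untwist} builds the cellular model and proves Theorem~\ref{thm:A}. Periodic hyperplane arrangements were used to resolve binomial ideals by Bayer, Popescu and Sturmfels \cite{BPS}, and our model is in that spirit.

Section~\ref{sec:stab} describes $\qAG$ as a functor on bimodules, building on Gilmore's view of the non-local relations as an ideal quotient \cite{Gil15}. There we see that stabilizing the innermost strand changes the twist on that strand. Section~\ref{sec:main} proves the remaining results. It uses the principle that a highly twisted braid approximates a free resolution over the longest Soergel bimodule, due to Abel and Hogancamp \cite{AH}.

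\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We put
\[
 \Lambda=\Z[t,t^{-1}],\qquad
 \Lambda_n=\Lambda\big[(1-t^j)^{-1}:0<j<n\big],\qquad
 \K=\Q(t).
\]
Differentials lower the homological degree, which is minus the degree used in \cite{BPRW}. All maps are homogeneous for the polynomial grading after the shifts fixed in \cite[Section 3.1]{BPRW}. We omit these shifts from the notation.

Strands are numbered from the outside of the closed braid. The section along which the braid is closed meets the first strand at the basepoint $\star$. It meets the other strands at $n-1$ \emph{trace vertices}. At a crossing, the incoming ends are $c,d$ and the outgoing ends are $a,b$. The smoothing joins $c$ to $a$ and $d$ to $b$.

\subsection{Soergel bimodules}

Let $R=\Z[x_1,\dots,x_n]$. We regard a bimodule as a module over $\Z[x,x']$, where $x$ acts at the start of the braid and $x'$ at its end. We use the bimodules
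\[
 B_i=R\otimes_{R^{s_i}}R,\qquad
 S=\Z[x,x']/(\phi_1,\dots,\phi_n),\quad\text{where }\phi_k=e_k(x)-e_k(x').
\]
Here $e_k$ is the elementary symmetric polynomial. For a Soergel bimodule $B$, both $S\otimes_RB$ and $B\otimes_RS$ are free $S$-modules.

The Rouquier complex $C(\beta)$ is a tensor product of two-term complexes, one for each crossing, with $B_i$ in degree $0$. A positive crossing gives the \emph{unzip} map $B_i\to R$, $1\mapsto1$. A negative crossing gives the \emph{zip} map $R\to B_i$, $1\mapsto x_a-x_d$. The homotopy type of $C(\beta)$ depends only on the braid \cite{Rou}.

If all crossings are negative, then $C(\beta)$ is a resolution of
\[
 R_w=\Z[x,x']/(x_i'-x_{w(i)}),
\]
where $w$ is the permutation of $\beta$. This is clear for one crossing, and it passes to tensor products because all terms are free on either side.

\begin{lemma}\label{lem:twist}
Let $\gamma$ be a product of negative generators. Over $\Q$, and over $\Z$ if $n=3$, the complex $C(\Delta^{-r}\gamma)$ is homotopy equivalent to a complex of Soergel bimodules in degrees $\geq0$ whose terms of degree less than $r$ are free $S$-modules.
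\end{lemma}

\begin{proof}
Consider first $\Delta^{-1}$. In characteristic zero, the minimal Rouquier complex of a reduced word for $w$ has the indecomposable bimodule $B_w$ in degree $0$ \cite[Theorem 6.9]{EW}. The same holds for its inverse by duality, and $B_{w_0}=S$.

For $n=3$ there is the standard integral decomposition $B_1B_2B_1\cong S\oplus B_1$. The summand $B_1$ is included by $B_1\to B_1B_1\to B_1B_2B_1$, where the second map is a component of the differential. Gaussian elimination removes this summand.

Now tensor $r$ such complexes with $C(\gamma)$. Each summand of degree less than $r$ has $S$ as a tensor factor.
\end{proof}

\subsection{The Gilmore complex}

A complete resolution $\omega$ of the closed braid is a directed graph. Its vertices are the singular crossings, the trace vertices and $\star$. Each edge $e$ carries a variable $x_e$, and the edge leaving $\star$ carries $x_1$.

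Let $W$ be a set of vertices not containing $\star$, and let $i(W)$ be the number of trace vertices in it. Put
\[
 N(W)=\prod_{e\text{ leaves }W}x_e\;-\;t^{i(W)}\prod_{e\text{ enters }W}x_e .
\]
For a singular crossing $p$ put $L_p=x_a+x_b-x_c-x_d$. Define
\[
 T(\omega)=\Lambda[x_e]/(N(W))_W,\qquad
 \cA^-(\omega)=T(\omega)/(L_p)_p,\qquad
 \cA(\omega)=\cA^-(\omega)/(x_1).
\]
The cube of the algebras $\cA(\omega)$ with the zip and unzip maps is $C^{AG}(\beta)$. The complex $\qAG(\beta)$ is obtained by replacing $\cA(\omega)$ with its image in $\cA(\omega)\otimes\Z[q^{-1},q]]$. Other coefficients are introduced afterwards, by tensoring with $\kk$.

In \cite{BPRW} the relations are indexed by disks instead of sets $W$. For connected $\omega$ this gives the same ideal; compare \cite[Section 3]{Gil16}. Indeed, a disk relation is a monomial multiple of some $N(W)$. Conversely, it suffices to treat a connected set $W$. Let $W_1,\dots,W_s$ be the components of its complement that miss $\star$. Then $N(W)$ lies in the ideal generated by $N(W\cup\bigcup W_i)$ and the $N(W_i)$, and these sets are cut out by disks. For disconnected $\omega$, both versions of $\cA(\omega)$ vanish over $\Lambda_n$, which is all we need.

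We use the following results.

\begin{theorem}[\cite{BPRW,RW}]\label{thm:known}\leavevmode
\begin{enumerate}
\item If $\beta$ closes to a knot $K$, then the homology of $C^{AG}(\beta)$ over $\Z[q^{-1},q]]$ is $\HFK(K)\otimes\Z[q^{-1},q]]$, as a bigraded module \cite[Theorem 5.11]{BPRW}.
\item For $q=1$ and any ring $\kk$, the complex $\qAG(\beta;\kk)$ is the $\gl_0$ complex \cite[Proposition 5.15]{BPRW}. Over a field its homology is a knot invariant \cite{RW}.
\item Over a principal ideal domain, $\qAG(\beta;\kk)$ is free of finite rank \cite[Lemma 5.13]{BPRW}.
\end{enumerate}
\end{theorem}

\section{Untwisting the cube}\label{sec:untwist}

We fix a closed braid diagram on $n\geq2$ strands and assume that it is connected.

\subsection{Coefficient systems}

Let $V$ consist of $\star$ and the four ends of each crossing. An \emph{arc} is an ordered pair of elements of $V$ of one of three kinds:
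\begin{itemize}
\item an \emph{edge} of the diagram, which runs from $\star$ or an outgoing end to $\star$ or an incoming end, ignoring trace vertices;
\item a \emph{turn} $(c,a)$ or $(d,b)$ at a crossing;
\item a \emph{pass} $(d,a)$ or $(c,b)$ at a crossing.
\end{itemize}

Let $Y$ be the space of functions $\varphi\colon V\to\mathbb R$ with $\varphi(\star)=0$. The hyperplanes $\varphi(y)-\varphi(z)\in\Z$, for $y,z\in V$, cut $Y$ into simplices. Their vertices form the lattice $L$ of integer-valued functions, which acts freely on the cells by translation.

A \emph{system} $\cF$ assigns an abelian group $\cF(\sigma)$, its \emph{stalk}, to each open cell $\sigma$. It also assigns, functorially, a map from this stalk to the stalk at each face of $\sigma$. Its cellular chain complex is $C(Y;\cF)=\bigoplus_\sigma\cF(\sigma)$. All our systems are $L$-equivariant and have free stalks.

Define a character $\chi\colon L\to\Lambda_n^\times$ on the basis of indicator functions. Put $\chi(1_z)=t$ if $z$ is the head of an edge containing a trace vertex, and $\chi(1_z)=1$ otherwise. Let
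\[
 \Phi(\cF)=C(Y;\cF)\otimes_{\Z[L]}\Lambda_n ,
\]
where $L$ acts on $\Lambda_n$ through $\chi$. As a module, $\Phi(\cF)$ is a sum of stalks, one for each orbit of cells. Hence $\Phi$ turns a stalkwise quasi-isomorphism of bounded complexes into a quasi-isomorphism.

For an arc $e=(y,z)$ take a variable $X_e$ and put $\mu_e=\lceil\varphi(y)-\varphi(z)\rceil$. This number is constant on open cells and does not increase on passing to a face. So there is a system $\cE_e$ with stalks
\[
 X_e^{\mu_e}\,\Z[X_e]\subset\Z[X_e,X_e^{-1}]
\]
and inclusions as face maps. An element $\lambda\in L$ acts by translating the cell and multiplying by $X_e^{\lambda(y)-\lambda(z)}$.

\subsection{Crossings}

Fix a crossing and write $u_1=X_{ca}$, $u_2=X_{db}$, $v_1=X_{da}$, $v_2=X_{cb}$. Put
\[
 \cP=\cE_{ca}\otimes\cE_{db},\qquad \cQ=\cE_{da}\otimes\cE_{cb}.
\]
Superscripts denote polynomial degree. The stalk of $\cP^m$ is nonzero exactly when $m\geq h:=\mu_{ca}+\mu_{db}$. That of $\cQ^m$ is nonzero exactly when $m\geq h':=\mu_{da}+\mu_{cb}$. Both $h$ and $h'$ are integers in the interval $[\rho,\rho+2)$, where $\rho=\varphi(c)+\varphi(d)-\varphi(a)-\varphi(b)$. Therefore
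\begin{equation}\label{eq:hh}
 |h-h'|\leq1 .
\end{equation}

The equivariant system $\cO=\bigoplus_m\cP^m\otimes\cQ^m$ is acted on by
\[
 x_a=u_1v_1,\qquad x_b=u_2v_2,\qquad x_c=u_1v_2,\qquad x_d=u_2v_1 .
\]
These satisfy $x_ax_b=x_cx_d$ and $L_p=(u_1-u_2)(v_1-v_2)$. Put $\cB=\cO/L_p\cO$. Setting $v_1=v_2=1$ defines a map $\mathrm{unzip}\colon\cB\to\cP$.

Where $\cP^{m-1}\neq0$ we have $m\geq h'$ by \eqref{eq:hh}. There, setting $v_1=v_2=1$ identifies $\cQ^m/(v_1-v_2)\cQ^{m-1}$ with $\Z$. Multiplication by $u_1-u_2$ thus gives an exact sequence
\begin{equation}\label{eq:zip}
 0\to\cP^{m-1}\xrightarrow{\ \mathrm{zip}\ }\cB^m\to
 \big(\cP^m/(u_1-u_2)\cP^{m-1}\big)\otimes\cQ^m\to0 .
\end{equation}
At $\varphi=0$ the stalks of $\cP$ and $\cB$ are the usual rings of a smoothed and a singular crossing. There the two maps are the usual unzip and zip.

\begin{lemma}\label{lem:crossing}
Each of the complexes $[\cP\to\cB]$ and $[\cB\to\cP]$ is joined, by equivariant stalkwise quasi-isomorphisms, to a complex $\cT$ with the following properties. Its stalks are finite sums of groups spanned by monomials $v_1^{i}v_2^{j}$ with $i\geq\mu_{da}-1$ and $j\geq\mu_{cb}-1$. Its differential and face maps preserve $(i,j)$. The lattice acts on these monomials as it does in $\cQ$.
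\end{lemma}

\begin{proof}
Setting $u_1=u_2=1$ identifies $\cP^m/(u_1-u_2)\cP^{m-1}$ with $\Z$ where $m\geq h$, and with $0$ elsewhere. For the zip complex we can therefore take the last term of \eqref{eq:zip}.

For the unzip complex consider
\[
 \check\cQ=\big[\,v_1^{-1}\cQ\oplus v_2^{-1}\cQ\longrightarrow(v_1v_2)^{-1}\cQ\,\big],
 \qquad
 \check\Z=[\,\Z\oplus\Z\longrightarrow\Z\,],
\]
in degrees $0$ and $-1$, with difference maps as differentials. Checking one monomial at a time gives two facts on cells where $m\geq h'-1$. First, the diagonal map $\cQ^m\to\check\cQ^m$ is a quasi-isomorphism. Second, the sequence
\[
 0\to\check\cQ^{m-1}\xrightarrow{\,v_1-v_2\,}\check\cQ^m\xrightarrow{\,v_i\mapsto1\,}\check\Z\to0
\]
is exact. By \eqref{eq:hh}, both facts hold on all cells after tensoring with $\cP^m$.

In degree $m$, the unzip complex is resolved by
\[
 \cP^{m-1}\otimes\cQ^{m-1}\xrightarrow{\,L_p\,}\cP^m\otimes\cQ^m\to\cP^m .
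\]
By the first fact, this maps quasi-isomorphically to the total complex of
\[
 \cP^{m-1}\otimes\check\cQ^{m-1}\xrightarrow{\,L_p\,}\cP^m\otimes\check\cQ^m\to\cP^m\otimes\check\Z .
\]
By the second fact, the latter receives the quasi-isomorphism $(\mathrm{id},v_1-v_2)$ from
\[
 \cP^{m-1}\otimes\check\cQ^{m-1}\xrightarrow{\,u_1-u_2\,}\cP^m\otimes\check\cQ^{m-1}.
\]
This map is injective. Its cokernel is $\check\cQ^{m-1}$ where $m\geq h$, and $0$ elsewhere. The sum of these cokernels over $m$ is the required complex $\cT$.
\end{proof}

\subsection{Complete resolutions}

For a resolution $\omega$, let $\cO_\omega$ be the tensor product of $\cO$ over the singular crossings, $\cP$ over the smoothed crossings, and $\cE_e$ over the edges of the diagram. Let $e_0$ be the edge leaving $\star$. Define $\cF_\omega$ in the same way, with $\cB$ in place of $\cO$ and $\cE_{e_0}/X_{e_0}\cE_{e_0}$ in place of $\cE_{e_0}$.

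\begin{lemma}\label{lem:toric}
The homology of $\Phi(\cO_\omega)$ is $T(\omega)\otimes\Lambda_n$, in degree $0$. It vanishes if $\omega$ is disconnected. If $\omega$ is connected and has $s$ singular crossings, then $T(\omega)\otimes\Lambda_n$ is free over $\Lambda_n$. Over each residue field of $\Lambda_n$ it is then Cohen--Macaulay of dimension $s+1$.
\end{lemma}

\begin{proof}
The stalks of $\cO_\omega$ have bases of Laurent monomials $X^w$. Here $w$ assigns integers to the edges, the turns, and the passes at singular crossings. It is \emph{balanced}: at each singular crossing, the two turns and the two passes have the same sum. The monomial $X^w$ occurs exactly on the convex subcomplex
\[
 Y(w)=\{\varphi:\ \varphi(y)-\varphi(z)\leq w_{yz}\text{ for all these arcs}\}.
\]
So $C(Y;\cO_\omega)$ is a complex of free $\Z[L]$-modules with homology only in degree $0$. That homology has a basis consisting of the $X^w$ with $Y(w)\neq\emptyset$.

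Suppose that $\omega$ has a component missing $\star$, with $j$ trace vertices. Then $0<j<n$. The indicator function of this component fixes each $X^w$, and $\chi$ sends it to $t^j$. Thus $1-t^j$ annihilates the homology of $\Phi(\cO_\omega)$, which must vanish. The ring $T(\omega)\otimes\Lambda_n$ vanishes too, by the relation $N(W)$ for this component.

Now let $\omega$ be connected. Then $L$ permutes the monomials freely, so $\Phi(\cO_\omega)$ has homology only in degree $0$. Passing to coinvariants identifies the variable at an end of a crossing with the variable of the adjacent edge, up to the factor $t$ prescribed by $\chi$. The coinvariants of the span of all balanced monomials are therefore
\[
 \mathbb L=\Lambda_n[x_e^{\pm1}]\big/\big(N(\{v\}):v\neq\star\big).
\]
This is a twisted group ring of $H^1(\omega;\Z)$.

If $Y(w)$ is nonempty, it contains a lattice point, so $w$ is in the orbit of some $w'\geq0$. Nonnegative balanced monomials are products of edge variables and end variables. Hence $H_0$ is the image of $\Lambda_n[x_e]$ in $\mathbb L$.

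The kernel of $\Lambda_n[x_e]\to\mathbb L$ is spanned by binomials whose exponents $\nu,\nu'\geq0$ differ by a coboundary $\delta f$, where $f$ is integer valued and $f(\star)=0$. Truncate $f$ to an interval that grows from $[0,0]$ by one unit at a time. For each truncation $g$, the value of $\delta g$ on an edge lies between $0$ and the value of $\delta f$. So we pass from $\nu$ to $\nu'$ through nonnegative exponents. Each step adds $\pm\delta1_W$ for a set $W$ missing $\star$. The kernel is thus generated by the $N(W)$.

Finally, $Y(w)$ is nonempty if and only if $Y(kw)$ is, for any $k\geq1$. So the semigroup generated by the edges is saturated in $H^1(\omega;\Z)$, a lattice of rank $s+1$. Over a field, a choice of basis untwists the group ring. Hochster's theorem \cite{Hoc} then shows that the semigroup ring is Cohen--Macaulay.
\end{proof}

\begin{proposition}\label{prop:vertex}
The homology of $\Phi(\cF_\omega)$ is $\cA(\omega)\otimes\Lambda_n$, in degree $0$, and it is projective over $\Lambda_n$. Moreover, $x_1$ is a nonzero divisor on $\cA^-(\omega)\otimes\K$.
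\end{proposition}

\begin{proof}
The system $\cF_\omega$ is resolved by the Koszul complex of the $L_p$ and $X_{e_0}$ on $\cO_\omega$. By Lemma~\ref{lem:toric} we may assume that $\omega$ is connected. We must then compute the Koszul homology of the $s+1$ elements $L_p$, $x_1$ on $T(\omega)\otimes\Lambda_n$.

Consider a common zero of these elements over an extension of a residue field of $\Lambda_n$. At a singular crossing the multisets $\{x_a,x_b\}$ and $\{x_c,x_d\}$ agree. Matching equal values splits $\omega$ into closed directed trails. Along a trail the value is multiplied by $t$ at each trace vertex.

On the trail through $\star$ all values vanish, because $x_1=0$. Any other trail meets $j$ trace vertices with $0<j<n$, and $t^j\neq1$, so its values vanish as well.

Our elements therefore form a homogeneous system of parameters of a Cohen--Macaulay ring, and so a regular sequence, over every residue field. This includes $\K$. In each polynomial degree the Koszul complex is a finite free complex over the noetherian ring $\Lambda_n$. Its higher homology therefore vanishes and its $H_0$ is projective.
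\end{proof}

Since $\Lambda_n$ embeds in $\Z[q^{-1},q]]$, we conclude that
\begin{equation}\label{eq:torsion}
 \qAG(\omega)=\cA(\omega)/\text{torsion},\qquad
 \qAG(\omega)\otimes\Lambda_n=\cA(\omega)\otimes\Lambda_n .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}

The case $n=1$ is trivial, so let $n\geq2$. The systems $\cF_\omega$ form a cube under the zip and unzip maps. Let $\cF$ be its total complex.

By Proposition~\ref{prop:vertex}, projecting to $H_0$ at each vertex gives a quasi-isomorphism
\[
 \Phi(\cF)\longrightarrow C^{AG}(\beta;\Lambda_n).
\]
The edge maps are the correct ones, because each $H_0$ is a quotient of the stalk at $\varphi=0$.

On the other hand, $\cF$ is a tensor product over edges and crossings. Replace the factor of each crossing by the complex from Lemma~\ref{lem:crossing}, and call the result $\cF'$. Then $\Phi(\cF)$ and $\Phi(\cF')$ are quasi-isomorphic.

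The complex $C(Y;\cF')$ is graded by the exponents of the variables of the edges and passes. Since the closure of $\beta$ is a knot, these arcs form a single directed cycle through all of $V$. The lattice $L$ acts on multidegrees by adding coboundaries. It therefore acts simply transitively on the multidegrees with any given sum.

Choose one multidegree for each value of the sum, and let $\widehat C$ be the corresponding summand of $C(Y;\cF')$. Then $C(Y;\cF')\cong\Z[L]\otimes\widehat C$, and so
\[
 \Phi(\cF')\cong\widehat C\otimes_\Z\Lambda_n .
\]
The complex $\widehat C$ does not involve $t$. In a fixed multidegree, $\varphi(y)-\varphi(z)$ is bounded above for every arc of the cycle, so only finitely many cells contribute. Thus $\widehat C$ is a finite free complex in each polynomial degree.

Quasi-isomorphic bounded complexes of projective modules are homotopy equivalent. Hence $C^{AG}(\beta;\kk)\simeq\widehat C\otimes\kk$ for every $\Lambda_n$-algebra $\kk$.

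Take $\kk=\Z[q^{-1},q]]$ and apply Theorem~\ref{thm:known}(1). A finitely generated abelian group is determined by its tensor product with this ring, so $H(\widehat C)\cong\HFK(K)$ in each bidegree. A complex of free abelian groups is determined up to homotopy by its homology, so $\widehat C\simeq\CFK(K)$. The equality with $\qAG(\beta;\kk)$ follows from \eqref{eq:torsion}. \qed

\section{Stabilizations}\label{sec:stab}

\subsection{A functor on bimodules}

We need to allow a different twist on each strand. Let $\tau=(t_2,\dots,t_n)$ be a sequence of positive powers of $t$. For a bimodule $B$ put
\[
 M_\tau(B)=(B\otimes\K)\big/(x_i-t_ix_i':2\leq i\leq n).
\]
Let $M^\circ_\tau(B)$ be the image of $M_\tau(B)$ in its localization $M_\tau(B)[(x_1\cdots x_n)^{-1}]$. Define
\[
 F_\tau(B)=\operatorname{image}\big(B\otimes\Lambda\longrightarrow M^\circ_\tau(B)/x_1M^\circ_\tau(B)\big).
\]
This is an additive functor. It commutes with tensoring with $\Q$, and it turns multiplication by a polynomial in $x,x'$ into multiplication by the same polynomial.

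\begin{lemma}\label{lem:functor}
For $\tau=(t,\dots,t)$ and a connected diagram of $\beta$, we have $F_\tau(C(\beta))=\qAG(\beta)$.
\end{lemma}

\begin{proof}
Let $B$ be the term of $C(\beta)$ at a resolution $\omega$. Then $M_\tau(B)$ is the polynomial ring in the edge variables modulo the local relations. The product of the variables at any level of the braid equals $x_1\cdots x_n$. Inverting this product therefore inverts every edge variable. After that, each $N(W)$ follows from the local relations. So $M_\tau(B)$ and its quotient $\cA^-(\omega)\otimes\K$ have the same localization.

We claim that $\cA^-(\omega)\otimes\K$ embeds in this localization. By Proposition~\ref{prop:vertex} it suffices to show that no edge variable vanishes at a point where $x_1\neq0$.

Suppose that one does. The vanishing edges form closed trails that avoid $\star$. Let $W$ be the vertex set of a connected component of their union, so that $i(W)>0$. All edges entering or leaving $W$ have nonzero values. At each vertex of $W$, the nonzero incoming values agree with the nonzero outgoing values. Thus the two products in $N(W)$ are equal and nonzero. This forces $t^{i(W)}=1$, which is false in $\K$.

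Hence $M^\circ_\tau(B)=\cA^-(\omega)\otimes\K$, and $F_\tau(B)$ is the image of $\cA(\omega)$ in $\cA(\omega)\otimes\K$. The lemma follows from \eqref{eq:torsion}.
\end{proof}

\subsection{Markov moves}

The two ends of the braid behave differently under stabilization. We write $\beta^+$ for $\beta$ with a new first strand added.

\begin{lemma}\label{lem:markov}
Let $\beta$ be a braid on $n$ strands with a connected diagram.
\begin{enumerate}
\item $\qAG(\beta^+\sigma_1^{-1})\cong\qAG(\beta)$.
\item $\qAG(\beta^{(j)})\cong F_{(t,\dots,t,t^j)}(C(\beta))$.
\end{enumerate}
Both isomorphisms preserve the homological degree.
\end{lemma}

\begin{proof}
In both cases, smoothing the new crossing gives a disconnected resolution, which contributes zero. So we treat the new crossing as singular, and work in the localization that defines $F$.

(1) Let $z,z'$ be the variables of the new strand before and after the crossing. Let $y,v$ be those of the second strand. The old variable $x_1$ equals $tv$. Comparing the products of the variables at the two ends of $\beta$ gives $y=t^nv$. The quadratic relation $zy=z'v$ then gives $z'=t^nz$, and the linear relation becomes $(t^n-1)(v-z)=0$.

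Thus the localization is unchanged, and the new generators are powers of $t$ times the old $x_1$. So the images defining $F$ are unchanged as well.

(2) We show that appending $\sigma_n^{-1}$ replaces a pair of twists $t_n,t_{n+1}$ by the single twist $t_nt_{n+1}$. The statement then follows by induction from Lemma~\ref{lem:functor}.

Let $y$ be the variable on strand $n$ entering the new crossing, and put $v=x'_{n+1}$. The other incoming variable is $t_{n+1}v$. The relations at the crossing are
\[
 t_{n+1}\,yv=x_n'v,\qquad y+t_{n+1}v=x_n'+v .
\]
Since $v$ and $t_{n+1}-1$ are invertible, they say that $x_n'=t_{n+1}y$ and $v=y$. The closing relation on strand $n$ becomes $x_n=t_nt_{n+1}y$. The new generators are again powers of $t$ times an old one.

In both parts the identifications commute with the remaining differentials.
\end{proof}

\subsection{The longest bimodule}

Let $n\geq3$ and $\tau=(t,\dots,t,t^j)$. Write $y_i=x_i'$ for $i\geq2$, and $y=y_n$. Define polynomials $E$ and $G$ in an auxiliary variable $\xi$ by
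\[
 E(\xi)=\prod_{i=2}^{n-1}(1+y_i\xi),\qquad
 G(\xi)=E(\xi)\prod_{s=0}^{j-1}(1+t^sy\xi)=1+\sum_{k\geq1}g_k\xi^k .
\]
Let $I\subset\Lambda[x,x']$ be the ideal generated by the $2n$ elements
\begin{equation}\label{eq:I}
 x_1,\quad x_i-t_ix_i'\ \ (2\leq i\leq n),\quad x_1',\quad g_1,\dots,g_{n-2},\quad y^{n-1}.
\end{equation}
Modulo $y$, the $g_k$ with $k\leq n-2$ are the elementary symmetric polynomials in $y_2,\dots,y_{n-1}$. So \eqref{eq:I} is a homogeneous system of parameters over every residue field of $\Lambda$. It is therefore a regular sequence, and the quotient is flat over $\Lambda$.

\begin{proposition}\label{prop:longest}
We have $F_\tau(S)=\Lambda[x,x']/I$. Moreover,
\[
 \phi_1=x_1+\sum_{i\geq2}(x_i-t_ix_i')-x_1'+(t-1)g_1 ,
\]
and modulo $(x,x')I$,
\[
 \phi_k\equiv c_kg_k\ \ (2\leq k\leq n-2),\qquad
 \phi_{n-1}\equiv(-1)^nc_{n-1}y^{n-1},\qquad
 \phi_n\equiv0 .
\]
\end{proposition}

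\begin{proof}
Let $f_k\in\Lambda[y_2,\dots,y_n]$ be obtained from $\phi_k$ by setting $x_1=x_1'=0$ and $x_i=t_iy_i$. Then $f_n=0$, and
\[
 \sum_kf_k\xi^k=E(t\xi)(1+t^jy\xi)-E(\xi)(1+y\xi).
\]
Multiplying by $\prod_{s=1}^{j-1}(1+t^sy\xi)$ turns the right side into $G(t\xi)-G(\xi)$. Hence
\begin{equation}\label{eq:fg}
 f_k\equiv(t^k-1)g_k\pmod{y\cdot(f_1,\dots,f_{k-1})}.
\end{equation}
Next expand $E(\xi)=G(\xi)\prod_{s=0}^{j-1}(1+t^sy\xi)^{-1}$ by the $t$-binomial theorem. The coefficient of $\xi^{n-1}$ in $E$ is zero, so
\begin{equation}\label{eq:gy}
 g_{n-1}\equiv(-1)^n\binom{n+j-2}{n-1}_{\!t}\,y^{n-1}\pmod{y\cdot(g_1,\dots,g_{n-2})}.
\end{equation}
The formula for $\phi_1$ is immediate. The congruences follow from \eqref{eq:fg} and \eqref{eq:gy}, since for $k\geq2$ the difference $\phi_k-f_k$ lies in $(x,x')I$. These two formulas also show that over $\K$
\begin{equation}\label{eq:ideal}
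 (f_1,\dots,f_{n-1})=(g_1,\dots,g_{n-2},y^{n-1}).
\end{equation}

In the localization of $M_\tau(S)$, the relation $\phi_n=0$ says that $x_1'=t_2\cdots t_n\,x_1$. Let $M'$ be the quotient of $M_\tau(S)$ by this linear relation. It is the quotient of $\K[x_1,y_2,\dots,y_n]$ by $\phi_1,\dots,\phi_{n-1}$. By \eqref{eq:ideal}, the ring $M'/(x_1)$ is finite-dimensional. So $x_1$ is a nonzero divisor on $M'$.

Consider a point of $M'$ with $x_1\neq0$, and let $J=\{i\geq2:y_i=0\}$. The multisets $\{x_i\}$ and $\{x_i'\}$ agree. Comparing the products of their nonzero entries gives $\prod_{i\in J}t_i=1$, so $J$ is empty. Therefore $M'$ embeds in the localization, and $M'=M^\circ_\tau(S)$.

By \eqref{eq:ideal}, $F_\tau(S)$ is the image of $\Lambda[x,x']/I$ in $\K[x,x']/I$. The first ring is flat over $\Lambda$, so it maps injectively.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Twisted braids}

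We keep $\tau$ and $I$ from the previous section. For a $\Lambda$-algebra $\kk$, put $S_\kk=S\otimes\kk$ and $M_\kk=\kk[x,x']/I$.

\begin{proposition}\label{prop:tor}
Let $n\geq3$ and $r\geq2$. Let $\beta=\Delta^{-r}\gamma$ have permutation $w$, where $\gamma$ is a product of negative generators. Suppose that $\Q\subset\kk$ or $n=3$. Then for $i\leq r-2$,
\[
 \qAGH_i(\beta^{(j)};\kk)\cong\operatorname{Tor}_i^{S_\kk}(R_w\otimes\kk,M_\kk).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:markov}(2), the left side is the homology of $F_\tau(C(\beta))\otimes_\Lambda\kk$. As $F_\tau$ is additive, we may replace $C(\beta)$ by the complex $C'$ of Lemma~\ref{lem:twist}.

The complex $C'\otimes\kk$ resolves $R_w\otimes\kk$, and its terms of degree less than $r$ are free over $S_\kk$. Maps between free $S$-modules are matrices over $S$. So in these degrees $F_\tau(C')\otimes_\Lambda\kk$ is the tensor product of this resolution with $F_\tau(S)\otimes_\Lambda\kk$. The latter is $M_\kk$ by Proposition~\ref{prop:longest}.
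\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We compute the Tor groups by resolving $M_\kk$. Both \eqref{eq:I} and $\phi_1,\dots,\phi_n$ are regular sequences, and each $\phi_k$ lies in $I$. Tate's theorem \cite[Theorem 4]{Tate} then gives the following free resolution of $M_\kk$ over $S_\kk$.

Start with the Koszul complex of \eqref{eq:I}, which has one exterior generator for each of the $2n$ elements. Adjoin divided power generators $\eta_1,\dots,\eta_n$ of degree $2$. The differential of $\eta_k$ is the combination of exterior generators that expresses $\phi_k$ in terms of \eqref{eq:I}. The theorem applies over $\Lambda$, and the resolution stays exact over $\kk$ by flatness.

Tensor this resolution with $R_w\otimes\kk\cong\kk[x]$. Since $w$ is an $n$-cycle, the first $n$ elements of \eqref{eq:I} become a basis of the linear forms in $x$. So dividing by $x$ and by the corresponding $n$ exterior generators is a quasi-isomorphism.

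The remaining exterior generators are $\theta_0$ for $x_1'$, $\theta_k$ for $g_k$ with $k\leq n-2$, and $\theta_{n-1}$ for $(-1)^ny^{n-1}$. They are cycles in the quotient. By Proposition~\ref{prop:longest},
\[
 d\eta_1=-\theta_0+(t-1)\theta_1,\qquad
 d\eta_k=c_k\theta_k\ \ (2\leq k\leq n-1),\qquad
 d\eta_n=0 .
\]
Replace the generator $\theta_0$ by $d\eta_1$. The tensor factor generated by $\eta_1$ and $d\eta_1$ is homotopy equivalent to $\kk$. What remains is the complex in the theorem.
\end{proof}

\subsection{The conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $q^2=1$, invariance is Theorem~\ref{thm:known}(2). If $q$ is not a root of unity, Theorem~\ref{thm:A} gives $\qAGH(\beta;\kk)\cong\HFK(K;\kk)$ for every braid $\beta$ closing to $K$.

Now let $t$ have order $\ell\geq2$, and take $n$, $m$ and $\beta$ as in the statement. Since $(\sigma_1\cdots\sigma_{n-1})^n=\Delta^2$, Theorem~\ref{thm:C} applies with $r=4$. The numbers $c_2,\dots,c_{n-2}$ do not depend on $j$. As $t^n=1$ and $t\neq1$, the last one is
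\[
 c_{n-1}=t^{n-1}-1\neq0\quad(j=1),\qquad
 c_{n-1}=(t^{n-1}-1)(1+t+\dots+t^{n-1})=0\quad(j=2).
\]
By \eqref{eq:H1},
\[
 \dim\qAGH_1(\beta\sigma_n^{-1};\kk)=\dim\qAGH_1(\beta;\kk)+1 .
\]
Both homologies begin in degree $0$ with a one-dimensional group, so no grading shift can reconcile them.

Conjugating $\beta\sigma_n^{-1}$ by the half twist on $n+1$ strands gives $\bar\beta^{\,+}\sigma_1^{-1}$, where $\bar\beta=(\sigma_{n-1}\cdots\sigma_1)^{-m}$. By Lemma~\ref{lem:markov}(1), this conjugate has the same homology as $\bar\beta$. Theorem~\ref{thm:C} gives the same group $\qAGH_1$ for $\bar\beta$ as for $\beta$. So the two conjugate braids have different homology.
\end{proof}

The discrepancy can be arbitrarily large. Take $n=\ell\geq3$. By Theorem~\ref{thm:A}, the homology of $\beta$ is the knot Floer homology of a torus knot. Its dimension is at most $(n-1)(m-1)+1$ \cite{OS05}.

For $\beta\sigma_n^{-1}$, the complex of Theorem~\ref{thm:C} has homology $\bigwedge(\theta_1,\theta_{n-1})\otimes\Gamma(\eta_{n-1},\eta_n)$. This has dimension $i+1$ in degree $i$. We may take $r=2\lfloor m/n\rfloor$, so the total dimension is at least $r(r-1)/2$. One stabilization thus turns linear growth in $m$ into at least quadratic growth.

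\subsection{Positive characteristic}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $\mathbb F$ be the given field. Take $\kk=\mathbb F[q,q^{-1}]$, $\beta=(\sigma_1\sigma_2)^{-7}$ and $j=p^e$. For $n=3$ we have
\[
 c_2=\frac{(t^{j+1}-1)(t^j-1)}{t-1}=(t^{j+1}-1)(t-1)^{j-1}.
\]
This is nonzero, and it vanishes at $q=1$ to some order $v\geq p^e$. By \eqref{eq:H1}, the homology of $\qAG(\beta^{(j)};\kk)$ has a summand $\kk/(q-1)^v$.

The complex is finite and free by Theorem~\ref{thm:known}(3). So this summand produces a nonzero Bockstein differential of length $v$. The spectral sequence of any one braid has only finitely many nonzero differentials, so the spectral sequence depends on the braid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
By Theorem~\ref{thm:known}(2) and Proposition~\ref{prop:tor}, with $t=1$ and $r=2$, the group in degree $0$ is $R_w\otimes_SM_\Z$. Here
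\[
 M_\Z=\Z[y_2,y_3]/(y_2+jy_3,\ y_3^2),
\]
with $x_1=x_1'=0$ and $x_i=x_i'=y_i$ for $i=2,3$.

For $\beta=\Delta^{-2}\sigma_2^{-1}$ we have $w=(2\,3)$, which imposes $y_2=y_3$. The quotient is
\[
 \Z[y]/\big((j+1)y,\ y^2\big)\cong\Z\oplus\Z/(j+1).
\]
For $\Delta^{-2}\sigma_1^{-1}$ we have $j=1$ and $w=(1\,2)$, which imposes $y_2=0$. The quotient is $\Z$.
\end{proof}

The group in degree $0$ is a cokernel, so it commutes with change of coefficients. Hence over every field of positive characteristic, the $\gl_0$ homology fails to be an invariant of links with a marked component. The invariance theorem of \cite{RW} for knots is not affected.

\begin{thebibliography}{BPRW}

\bibitem[AH]{AH} M. Abel and M. Hogancamp, \emph{Categorified Young symmetrizers and stable homology of torus links II}, Selecta Math. 23 (2017).\bibitem[BPS]{BPS} D. Bayer, S. Popescu and B. Sturmfels, \emph{Syzygies of unimodular Lawrence ideals}, J. Reine Angew. Math. 534 (2001).

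\bibitem[BPRW]{BPRW} A. Beliakova, K. K. Putyra, L.-H. Robert and E. Wagner, \emph{A proof of Dunfield--Gukov--Rasmussen Conjecture} (also titled \emph{On the Dunfield--Gukov--Rasmussen Conjecture}), arXiv:2210.00878.

\bibitem[DGR]{DGR} N. Dunfield, S. Gukov and J. Rasmussen, \emph{The superpolynomial for knot homologies}, Experiment. Math. 15 (2006).

\bibitem[EW]{EW} B. Elias and G. Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014).

\bibitem[Gil15]{Gil15} A. Gilmore, \emph{Framed graphs and the non-local ideal in the knot Floer cube of resolutions}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Gil16]{Gil16} A. Gilmore, \emph{Invariance and the knot Floer cube of resolutions}, Quantum Topol. 7 (2016).

\bibitem[Hoc]{Hoc} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972).

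\bibitem[Man]{Man14} C. Manolescu, \emph{An untwisted cube of resolutions for knot Floer homology}, Quantum Topol. 5 (2014).

\bibitem[OS04]{OS04} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem[OS05]{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem[OS09]{OS09} P. Ozsv\'ath and Z. Szab\'o, \emph{A cube of resolutions for knot Floer homology}, J. Topol. 2 (2009).

\bibitem[Qui]{Qui72} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).

\bibitem[Ras]{Ras03} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Rou]{Rou} R. Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. 406 (2006).

\bibitem[RW]{RW} L.-H. Robert and E. Wagner, \emph{A quantum categorification of the Alexander polynomial}, Geom. Topol. 26 (2022).

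\bibitem[Tat]{Tate} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).

\end{thebibliography}

\end{document}
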